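\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\tT}{\mathtt T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm U}
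\newcommand{\BC}{\mathrm{BC}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[The biquadratic conjecture]{Twisted unitary Friedberg--Jacquet periods:\\ the biquadratic case and inner forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leslie, Xiao and Zhang conjectured a criterion, in terms of central $L$-values, for the non-vanishing of periods on the unitary symmetric pairs attached to a biquadratic algebra. We show that a local obstruction makes the conjecture false in every rank $n\ge2$. We prove a corrected criterion for all biquadratic algebras and all inner forms, assuming that one Satake parameter is regular and tempered. The proof compares relative trace formulas, and it needs no supercuspidal place and no endoscopic transfer.
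\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{LXZa}, Leslie, Xiao and Zhang proposed a higher rank form of Waldspurger's theorem \cite{Wal} for symmetric subgroups of unitary groups. Their conjecture depends on a biquadratic algebra. In \cite{LXZb} they proved it, under local hypotheses, for unitary groups of Hermitian spaces in the two cases where this algebra is not a field. Here we treat the general case.

\subsection{Main global results}

Let $E/F$ be a quadratic extension of number fields and fix $d\in F^\times$. Put $F'=F[\sqrt d]$, a quadratic \'etale algebra, and let $E_0$ be the third quadratic subalgebra of $E\otimes F'$. The characters of $E$, $F'$ and $E_0$ are $\eta$, $\eta'$ and $\eta\eta'$. We write $E'$ for the field $E(\sqrt d)$.

To a central simple $E$-algebra $B$ of degree $2n$, with an involution $*$ of the second kind, we attach
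\[
G=\{g\in B: g^*g=1\},\qquad X=\{x\in B: x^*=-x,\ x^2=d,\ \mathrm{Trd}(x)=0\}.
\]
The \emph{unitary symmetric pairs} of \cite{LXZa} are the pairs $(G,H)$ in which $H=G_y$ is the centralizer of a point $y\in X(F)$. For $B$ split, the case $F'=E$ gives $\U(W_1)\times\U(W_2)\subset\U(W_1\oplus W_2)$, and the case $F'=F\times F$ gives a Siegel Levi subgroup. These are the split-inert and inert-inert cases of \cite{LXZb}. A cuspidal representation of $G(\A)$ is \emph{$H$-distinguished} if integration over $[H]=H(F)\backslash H(\A)$ is non-zero on it.

Throughout, $\pi_0$ is a cuspidal representation of $\GL_{2n}(\A)$ of symplectic type whose base change $\Pi=\BC_E(\pi_0)$ is cuspidal.

\begin{Conj}[{\cite[Conjecture 1.1]{LXZa}}]\label{conj}
The following are equivalent.
\begin{enumerate}
\item $L(\frac12,\BC_{F'}(\pi_0))\ne0$ or $L(\frac12,\BC_{F'}(\pi_0\otimes\eta))\neq0$.
\item There are a unitary symmetric pair $(G,H)$ and an $H$-distinguished cuspidal representation $\pi$ of $G(\A)$ with $\BC_E(\pi)=\Pi$.
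\end{enumerate}
\end{Conj}

Our only hypothesis concerns a single auxiliary place.
\begin{itemize}
\item[(R)] There is a finite place $v_0\nmid2$, inert in $E$ and unramified in $E'$, such that $\pi_{0,v_0}$ is unramified and tempered and the $2n$ Satake parameters of $\Pi_{v_0}$ are distinct.
\end{itemize}
Among the places of $F$ that split in neither $F'$ nor $E_0$, let $\Sigma$ be the finite set of those that are archimedean, divide $2$, or ramify in $E'$ or $\pi_0$. At these places we shall impose a local condition called \emph{relevance}. It asks that a certain relative character of $\GL_{2n}(F_v)$ be non-zero on the orbits that occur in some unitary symmetric pair over $F_v$ (Definition \ref{def:rel}).

\begin{Thm}\label{thm:main}
Assume \textup{(R)}. The following are equivalent.
\begin{enumerate}
\item For some $\chi\in\{1,\eta,\eta',\eta\eta'\}$, the representation $\pi'=\pi_0\otimes\chi$ satisfies $L(\frac12,\BC_{F'}(\pi'))\ne0$, and $\pi'_v$ is relevant for all $v\in\Sigma$.
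\item There are a unitary symmetric pair $(G,H)$ and an $H$-distinguished cuspidal representation $\pi$ of $G(\A)$ with $\BC_E(\pi)=\Pi$.
\end{enumerate}
\end{Thm}

\begin{Cor}
Assume \textup{(R)}. Then $(2)\Rightarrow(1)$ holds in Conjecture \ref{conj}. The whole conjecture holds if $\Sigma$ is empty, and in particular in the split-inert and inert-inert cases.
\end{Cor}

The local condition cannot be omitted.

\begin{Thm}\label{thm:counter}
For every $n\ge2$ there are quadratic fields $E\neq F'$ over $F=\Q$ and a representation $\pi_0$ for which assertion \textup{(1)} of Conjecture \ref{conj} holds and assertion \textup{(2)} fails.
\end{Thm}

\begin{Rem}
Theorems 1.1 and 1.2 of \cite{LXZb} require $B$ to be split and $E/F$ to be everywhere unramified and split at small primes. They also require a supercuspidal and an elliptic component of $\pi_0$, no ramification of $\pi_0$ at inert places, and conditions at infinity. Hypothesis (R) replaces all of these, although it does not follow from them. In the split-inert case with $B$ split, $(2)\Rightarrow(1)$ was also studied in \cite{PWZ,CG}. We know of no earlier global result for $n\geq2$ when $E\otimes F'$ is a field. The obstruction in Theorem \ref{thm:counter} is the one familiar from twisted linear periods, for which see \cite{Guo,XZ} and the local-global principle of Matringe, Offen and Yang \cite{MOY}.
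\end{Rem}

\begin{Rem}
Suppose that $F$ is totally real and $\pi_0$ is regular algebraic. Its unramified components are then tempered \cite{Clo}. Its Hodge--Tate weights are distinct, so the identity component of its algebraic monodromy group contains elements whose squares have distinct eigenvalues. By Chebotarev's theorem, (R) holds unless $E$ lies in the finite extension cut out by the component group. It holds for every $E$ if the monodromy group is connected.

We have not been able to remove (R) in general. Nor do we give a description of relevance in terms of $L$-parameters.
\end{Rem}

\subsection{The relative trace formulas}

We compare the trace formula for $G$ acting on $X\times X$ with the linear trace formula of \cite{LXZb}. That formula is due to Leslie, Xiao and Zhang, and the fundamental lemmas we use are due to them and to Guo. Three further ingredients are needed.

First, the unitary geometric side contains endoscopic and divergent terms. We remove all of them by the choice of a test function at $v_0$, as is done for the usual trace formula in \cite{Lab}. The difficulty is to show that this function still detects $\Pi$. We prove that every non-zero relative character of positive type at $v_0$ has a non-zero stable part on the elliptic set. The endoscopic fundamental lemmas of \cite{Les,HL} are therefore not used.

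Second, we prove that no relative character on either side is supported on the singular set. Only the elementary transfer of functions with regular support is then required, at any place.

Third, we isolate $\Pi$ by the multipliers of Beuzart-Plessis, Liu, Zhang and Zhu \cite{BLZZ}. These destroy regular support at infinity, so we prove that they preserve transfer.

\subsection{The organization of the paper}

Section \ref{s:prelim} recalls base change and multipliers. Orbital integrals are defined in \S\ref{s:geom} and relative characters in \S\ref{s:spec}. The comparison is made in \S\ref{s:rtf}, and the two theorems are proved in \S\ref{s:proofs}. The appendices contain the proofs of the two local non-vanishing results.

\section{Preliminaries}\label{s:prelim}

Put $G'=\GL_{2n}$ and $H'=\GL_n\times\GL_n$ over $F$. Test functions are Schwartz at archimedean places. Let $\tT$ be the set of finite places that split completely in $E'$. Choosing a place of $E$ above each $v\in\tT$, we identify $G(F_v)$ with $G'(F_v)$ whenever $B$ is split there. In the same way we regard infinitesimal characters of both groups as Weyl orbits in $\prod_{F\to\C}\C^{2n}$.

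\subsection{Base change}

We use the following consequences of the endoscopic classification.
\begin{itemize}
\item[(B1)] A cuspidal representation $\pi$ of $G(\A)$ has an isobaric base change $\BC_E(\pi)$, compatible with almost all Satake parameters and with infinitesimal characters \cite{Shin}.
\item[(B2)] If $\BC_E(\pi)$ is cuspidal, then each $\pi_v$ occurs in the transfer to $G(F_v)$ of the stable character attached to $\BC_E(\pi)_v$. In particular only finitely many $\pi_v$ occur, and $\pi_v$ lies in the packet of $\BC_E(\pi)_v$ if $G(F_v)$ is quasi-split.
\end{itemize}
For (B2), take the $\BC_E(\pi)$-component of the stabilized trace formula of $G$ \cite[\S3.3]{KMSW}. No proper Levi subgroup or proper endoscopic group contributes. The stable multiplicity formula \cite{Mok} then identifies the trace on this part of the discrete spectrum with the product of the local stable characters. These results rest on the twisted weighted fundamental lemma, for which see \cite{HD}.

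\begin{Lem}\label{lem:smo}
An isobaric automorphic representation of $\GL_m(\A_{E'})$ is determined by its components at almost all places above $\tT$.
\end{Lem}

\begin{proof}
For $\tau$ unitary cuspidal, let $a_\tau(w^j)$ be the trace of the $j$-th power of its Satake parameter. The sum of $|a_\tau(w^j)|^2/jq_w^j$ over all $w$ and all $j\ge2$ converges, by Hypothesis H of Rudnick and Sarnak, proved in \cite{Jia}, and by the bounds of \cite{LRS} for large $j$. An unramified $w$ not above $\tT$ is inert over a subfield of index two. Then $2a_\tau(w)$ is a coefficient, at the square of a prime, of the automorphic induction of $\tau$ to that subfield. So the sum of $|a_\tau(w)|^2/q_w$ over these $w$ also converges. Rankin--Selberg theory now gives
\[
\sum_{w\mid\tT}a_\tau(w)\overline{a_{\tau'}(w)}\,q_w^{-s}=\delta_{\tau,\tau'}\log\frac1{s-1}+O(1)\qquad(s\to1^+).
\]
Suppose that $\sum_in_ia_{\tau_i}(w)q_w^{\sigma_i}=0$ for almost all $w\mid\tT$, with $\sigma_i$ real and the pairs $(\tau_i,\sigma_i)$ distinct. Pairing with a $\tau_i$ for which $\sigma_i$ is maximal gives $n_i=0$.
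\end{proof}

An automorphic representation of $G$ or $G'$ is \emph{of type $\Pi$} if its component at almost every $v\in\tT$ is $\pi_{0,v}$.

\begin{Cor}\label{cor:type}
A representation of type $\Pi$ does not have its cuspidal support on a proper Levi subgroup. On $G$, its base change is $\Pi$ or $\Pi\otimes\eta_{E'/E}$. On $G'$, it is $\pi_0\otimes\chi$ with $\chi\in\{1,\eta,\eta',\eta\eta'\}$.

Two cuspidal representations, each of $G$ or of $G'$, with the same self-dual components at almost all $v\in\tT$ have the same infinitesimal character.
\end{Cor}

\begin{proof}
Transfer the cuspidal support to an isobaric representation $\sigma$ of $\GL_{2n}(\A_E)$, using (B1), \cite{AC} and the Jacquet--Langlands correspondence. By Lemma \ref{lem:smo}, $\sigma$ and $\Pi$ have the same base change to $E'$. Hence $\sigma\boxplus(\sigma\otimes\eta_{E'/E})=\Pi\boxplus(\Pi\otimes\eta_{E'/E})$, and the first three assertions follow. For the last, the two base changes to $E'$ agree.
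\end{proof}

\subsection{Multipliers}

By \cite[Theorem 1.4]{BLZZ}, a Weyl-invariant entire function $\mu$ of the infinitesimal character defines a multiplier $\mu\star$ of the Schwartz algebra of a real reductive group, provided that it has moderate growth in two senses. The first concerns vertical strips. The second concerns the affine spaces $\gamma+\ker(1-\vartheta)$, where $\gamma$ is integral and $\vartheta$ runs through a set of involutions that depends on the group. For forms of $\GL_{2n}$ and their Levi subgroups, $\vartheta$ is a signed permutation. For an integer $N\ge0$ put
\[
\nu_N(\lambda)=e^{\sum_i\lambda_i^2}\prod_{i,j,\pm}g_N(\lambda_i\pm\lambda_j),\qquad g_N(z)=\frac{\sin\pi z}{\prod_{|m|\le N}(z-m)}.
\]
This function decays rapidly in vertical strips. It vanishes on all but finitely many of the affine spaces, because the coordinates of $\lambda-\vartheta\lambda$ are constant integers on each of them. It is non-zero at any given point if $N$ is large.

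Call $\mu$ \emph{universal} if $\mu=\nu_N\mu_0$, where $\mu_0$ is Weyl-invariant, entire and of moderate growth in vertical strips. Such a $\mu$ is a multiplier for all the groups just named. By the Dixmier--Malliavin theorem it acts on their smooth Fr\'echet modules of moderate growth, and it commutes with continuous equivariant maps.

\begin{Prop}\label{prop:iso}
Fix levels for $G$ and $G'$ that are hyperspecial outside a finite set $S$. There is a finite sum $\mu$ of products of universal multipliers and spherical Hecke operators at $\tT\setminus S$ with the following property. On functions of that level on $[G]$ or $[G']$, of uniform moderate growth and invariant under the centre, $\mu$ acts as the projection onto the cusp forms of type $\Pi$.
\end{Prop}

\begin{proof}
By Corollary \ref{cor:type}, we may apply \cite[Theorem 3.6]{BLZZ} to each group. It gives a multiplier that maps $L^2$ into the cusp forms of type $\Pi$ and takes the value $1$ at the parameters of $\pi_0$. Multiply the two multipliers together and by a suitably normalized $\nu_N$. The product is the identity on forms of type $\Pi$, by Corollary \ref{cor:type} and (B2). The statement for functions of moderate growth follows by duality.
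\end{proof}

\section{Geometric preliminaries}\label{s:geom}

Let $k$ be $F$ or one of its completions. Let $\cA$ be the variety of separable monic polynomials $p$ of degree $n$ with $p(1)p(-1)\ne0$. For $p\in\cA(k)$ put $L=k[t]/(p)$. Let $T_p$ be the norm one torus of $E\otimes L$ over $L$, and $Q_p$ the quaternion algebra $(d,t^2-1)$ over $L$. We write $\eta_L=\eta\circ\Nm_{L/k}$, and we call $p$ \emph{split} if $L\simeq k^n$.

\subsection{Invariant theory}

An \emph{algebra} over $k$ will mean a pair $(B,*)$ as in the introduction, with centre $E\otimes k$. The \emph{standard} algebra is $M_{2n}(E\otimes k)$ with the involution adjoint to $\sm01{-1}0$.

For $(x,y)\in X^2$, the element $t=(xy+yx)/2d$ is self-adjoint and commutes with $x$ and $y$. Its reduced characteristic polynomial is $p^2$ for a monic $p$ over $k$. The pair is \emph{regular} if $p\in\cA(k)$, and we then say that $p$ \emph{comes from} $(B,*)$. The element $x-ty$ anticommutes with $y$ and has square $d(1-t^2)$. So a regular pair generates $Q_p$, its centralizer in $B$ is $E\otimes L$, and its stabilizer in $G$ is $T_p$. The map from regular pairs to $\cA$ is smooth, and its geometric fibres are orbits.

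A polynomial is \emph{realizable} if it comes from some algebra. A \emph{collection} is a family of algebras over the fields $F_v$, standard for almost all $v$. It is \emph{coherent} if it consists of the localizations of an algebra over $F$. That algebra is then unique, by Landherr's theorem.

\begin{Lem}\label{lem:orbits}
\begin{enumerate}
\item Suppose that $B$ has an involution of the second kind. Then $p$ comes from $(B,*)$ for some $*$ if and only if $B\otimes_kL$ and $Q_p\otimes_FE$ have the same Brauer class. In particular, every $p$ is realizable if $F'$ or $E_0$ splits over $k$.
\item If $p\in\cA(F)$ comes from every member of a collection, then the collection is coherent and $p$ comes from the global algebra.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) A pair with invariant $p$ makes $B$ a module over $(Q_p\otimes E)\otimes_{E\otimes k}B^{\mathrm{op}}$, of rank $4n$ over $E\otimes L$. This Azumaya algebra has degree $4n$. So such a module exists exactly when it is split, and the module is then unique. The involution of the Azumaya algebra is adjoint to a Hermitian form on the module, unique up to $L^\times$. These forms correspond to the involutions of $B$ that make $x$ and $y$ skew-adjoint. Thus such involutions exist, and any two differ by conjugation by some $a\in L^\times$.

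(2) The local Brauer invariants above each $v$ sum to zero. So there is a global $B$ with the given localizations, and it has an involution of the second kind. The condition in (1) holds locally, hence globally. By weak approximation on $a\in L^\times$, we may choose the involution to be the given one at infinity. At a finite place the choice of $a$ does not affect the isomorphism class, since $\mathrm{Nrd}(a)=\Nm_{L/k}(a)^2$ is a norm from $E\otimes k$.
\end{proof}

On the linear side let $X'=\{x\in M_{2n}:x^2=1,\ \tr x=0\}\simeq G'/H'$, and let $\Omega$ be the space of row vectors of length $n$. An element $h=(h_1,h_2)\in H'$ acts by $h^{-1}(x,u)=(h^{-1}xh,uh_1)$. We put
\[
\omega(h)=\eta(\det h_1)\,\eta'(\det h_1\det h_2).
\]
The invariant of $x$ is the characteristic polynomial $p$ of its upper left block $A$, and $x$ is \emph{regular} if $p\in\cA$. The pair $(x,u)$ is \emph{cyclic} if moreover $u,uA,\dots,uA^{n-1}$ is a basis. The same term is used for column vectors. Let $A_p$ be the companion matrix of $p$ with $e_1A_p^i=e_{i+1}$ for $i<n$. The cyclic pairs form a trivial $H'$-torsor over $\cA$, with section
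\[
\gamma_p=\left(\begin{pmatrix}A_p&1-A_p^2\\1&-A_p\end{pmatrix},e_1\right).
\]

\subsection{Orbital integrals and transfer}

Let $k=F_v$. Hyperspecial subgroups have volume one. We give $T_p(k)$ a measure depending only on the isomorphism class of $L$. If $v$ is finite and unramified in $E$, its maximal compact subgroup has volume one. By the class number formula, in the form given in \cite[\S2.3]{LXZb}, the other measures can be chosen so that
\begin{equation}\label{eq:vol}
\vol([T_p])=2^rL(0,\eta_L)
\end{equation}
whenever $p\in\cA(F)$ and $L$ is a product of $r$ fields not containing $E$.

For test functions $f$ on $X^2(k)$ and $\phi$ on $(X'\times\Omega)(k)$, put
\begin{align*}
\SO(f,p)&=\sum_{\gamma}\int_{T_p(k)\backslash G(k)}f(g^{-1}\gamma)\,dg,\\
\Orb(\phi,p)&=\frac1{L(s,\eta_L)}\int_{H'(k)}\phi(h^{-1}\gamma_p)\,\omega(h)\,|\det h_1|^s\,dh\ \Big|_{s=0}.
\end{align*}
Here $\gamma$ runs over the $G(k)$-orbits above $p$, and an empty sum is zero. The stabilizer of the first component of $\gamma_p$ is $L^\times$, and integration over it gives a Tate integral on $\Omega\simeq L$. So the second expression is entire in $s$. Both expressions are continuous in $p$. We call $f$ and $\phi$ \emph{transfers} if $\SO(f,p)=\Orb(\phi,p)$ for all $p\in\cA(k)$. Multipliers and Hecke operators always act on the first variable of $f$ and of $\phi$.

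\begin{Def}
Let $v$ be finite, inert in $E$ and unramified in $E'$. We call $f$ \emph{stabilizing} if it is supported on regular pairs with split invariant, and its orbital integrals at any two orbits with the same invariant are equal. We call $\phi$ \emph{stabilizing} if both $\phi$ and its Fourier transform in $u$ are supported on cyclic pairs with split invariant.
\end{Def}

\begin{Lem}\label{lem:transfer}
The functions $\Orb(\phi,\cdot)$, for $\phi$ with compact regular support, are exactly the elements of $C_c^\infty(\cA(k))$. The functions $\SO(f,\cdot)$, for $f$ with compact regular support, are exactly those elements supported on the polynomials that come from $(B,*)$. In both cases the test function may be chosen supported above the support of the given element. At a place as in the definition, it may be chosen stabilizing if that support consists of split polynomials.

If $\phi$ has compact regular support, its value under an $(H',\omega)$-equivariant distribution depends only on $\Orb(\phi,\cdot)$.
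\end{Lem}

\begin{proof}
Locally on $\cA(k)$, both regular sets are equivariantly trivial families. The normalized Tate integral is non-zero and spans the $(L^\times,\eta_L)$-equivariant distributions on $L$. A partition of unity gives everything except the existence of stabilizing $\phi$. For that, use on $L=k^n$ the function $\prod_i(\one_{\cO^\times}-q\one_{\varpi\cO^\times})(u_i)$. It and its Fourier transform vanish near the coordinate hyperplanes, and its Tate integral at $s=0$ is $(1+q)^n$.
\end{proof}

Suppose that $v\in\tT$ and the algebra is standard. Then $X\simeq X'$, and $\Orb(f'\otimes\Phi,\cdot)$ is $\Phi(0)$ times the orbital integral of $f'$. Let $K$ be a compact open subgroup fixing $f'$, and let $y$ be the base point. Then $f'\otimes\Phi$ is a transfer of $f'\otimes c\one_{Ky}$, for a constant $c$ depending only on $K$ and $\Phi(0)$.

\subsection{The fundamental lemma}

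Let $v\nmid2$ be finite and unramified in $E'$. Take the standard algebra, and multiply $d$ by a square to make it a unit. The \emph{basic functions} are the characteristic functions of $X^2(\cO)$ and $(X'\times\Omega)(\cO)$.

\begin{Thm}[Guo; Leslie--Xiao--Zhang]\label{thm:FL}
If $v$ is inert in $E$, assume that its residue characteristic exceeds its absolute ramification index plus one. Then the basic functions are transfers.
\end{Thm}

For $v$ inert in $E$ these are the split-inert and inert-inert fundamental lemmas \cite[Theorems 4.21 and 4.22]{LXZa}. For $v$ split in $E$ and inert in $F'$ it is the fundamental lemma of \cite{Guo}. The section $\gamma_p$ takes the place of the transfer factors. For $v\in\tT$ the statement is clear, and it remains true after applying a spherical Hecke operator to both functions.

\section{Spectral preliminaries}\label{s:spec}

\subsection{Unitary relative characters}

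For a test function $f_1$ on $X(\A)$ put $\Theta_{f_1}(g)=\sum_{x\in X(F)}f_1(g^{-1}x)$. This function has uniform moderate growth. Let $\Theta_{f_1,\pi}$ be its projection to the $\pi$-isotypic cusp forms. We define distributions on $X^2(\A)$ by
\[
J_\pi(f_1\otimes f_2)=\int_{[G]}\Theta_{f_1,\pi}(g)\Theta_{f_2}(g)\,dg,\qquad J_\Pi=\sum_{\pi\text{ of type }\Pi}J_\pi.
\]
For a cusp form $\varphi$, the integral of $\Theta_{f_1}\varphi$ unfolds to periods of translates of $\varphi$ over the groups $G_y$, with $y\in G(F)\backslash X(F)$. These groups satisfy the Hasse principle, so different rational orbits lie in different adelic orbits. Hence $\Theta_{f_1,\pi}\neq0$ for some $f_1$ if and only if a cuspidal realization of $\pi$ is distinguished by some $G_y$. Note that $J_\pi(f_1\otimes\overline{f_1})=\|\Theta_{f_1,\pi}\|^2$.

\subsection{Linear relative characters}

For a cusp form $\varphi$ on $G'$ with trivial central character, the Bump--Friedberg integral is
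\[
Z(\varphi,\Phi,s)=\int_{[H']}\varphi(h)\sum_{0\ne u\in\Omega(F)}\Phi(uh_1)\,\omega(h)\,|\det h_1|^s\,dh.
\]
It continues meromorphically, with poles at most at $s=0,1$. It is entire if $\Phi(0)=\widehat\Phi(0)=0$. Defining $\Theta_{f',\pi'}$ as above, we put
\[
I_{\pi'}(f'\otimes\Phi)=Z(\Theta_{f',\pi'},\Phi,0),\qquad I_\Pi=\sum_{\pi'\text{ of type }\Pi}I_{\pi'}.
\]
Up to a twist by $\eta'$, the $I_{\pi'}$ are the relative characters of \cite[\S5.1]{LXZb}.

Let $\pi'$ be of type $\Pi$. The local character $I_{\pi'_v}$ is the composite of two maps. The first is the $G'(F_v)$-map from test functions on $X'(F_v)$ to $\pi'_v$, which is unique up to a scalar \cite{JR,AG}. The second is the leading Laurent coefficient at $s=0$ of the local Bump--Friedberg integral, viewed as a bilinear form.

\begin{Prop}\label{prop:factor}
Let $\pi'$ be of type $\Pi$. Let $S$ contain the archimedean places and the places ramified in $\pi_0$ or $E'$. If $L(\frac12,\BC_{F'}(\pi'))=0$, then $I_{\pi'}=0$. Otherwise, on functions that are basic outside $S$, the distribution $I_{\pi'}$ is non-zero and proportional to $\prod_{v\in S}I_{\pi'_v}$.
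\end{Prop}

\begin{proof}
We follow \cite[\S\S4--5]{LXZb}. By \cite{FJ}, the map $f'\mapsto\Theta_{f',\pi'}$ is non-zero exactly when $L(\frac12,\pi')\ne0$. It is then factorizable and non-zero on functions basic outside $S$. By \cite{BF,Mat},
\[
Z(\varphi,\Phi,s)=L^S(\tfrac12,\pi'\otimes\eta')\,L^S(s,\pi',\wedge^2\otimes\eta)\prod_{v\in S}Z_v(W_v,\Phi_v,s),
\]
and the local integrals can be made non-zero at any given point. The residues are twisted linear periods, which vanish by \cite{FJ} because $\pi'\not\simeq\pi'\otimes\eta$. Also $L^S(1,\pi',\wedge^2\otimes\eta)\neq0$ by \cite{Sha}. So if $L(\frac12,\pi'\otimes\eta')\ne0$, then $Z$ is non-zero at $s=1$, and hence at $s=0$ by its functional equation. Its value there is then the product of the leading coefficients of its factors.
\end{proof}

\begin{Def}\label{def:rel}
We call $\pi'_v$ \emph{relevant} if $I_{\pi'_v}(\phi)\ne0$ for some compactly supported $\phi$ whose support lies above the realizable polynomials in $\cA(F_v)$.
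\end{Def}

\subsection{Non-vanishing of local relative characters}

Let $k$ be a local field of characteristic zero. Consider a $G$-invariant distribution on $X^2(k)$, or an $(H',\omega)$-equivariant distribution on $(X'\times\Omega)(k)$. We say that it has \emph{finite type} if, in the first variable, it is killed by an ideal of finite codimension in the Bernstein centre or in the centre of the enveloping algebra. By (B1) and (B2), the distributions $J_\Pi$ and $I_\Pi$ have finite type at each place once the other components of the test function are fixed.

\begin{Thm}\label{thm:regular}
A distribution of finite type that vanishes on the regular set is zero.
\end{Thm}

\begin{Thm}\label{thm:unram}
Let $v_0$ be as in \textup{(R)}.
\begin{enumerate}
\item Take the standard algebra at $v_0$, and let $\pi$ be the principal series with base change $\Pi_{v_0}$. Let $\ell_1,\dots,\ell_r:\pi\to C^\infty(X(F_{v_0}))$ be equivariant maps, not all zero. Then the generalized function
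\[
\cJ(x,y)=\sum_i\sum_{\varphi}\ell_i(\varphi)(x)\,\overline{\ell_i(\varphi)(y)},
\]
where $\varphi$ runs over an orthonormal basis, is non-zero on some stabilizing $f$. Here $X(F_{v_0})$ carries the measure of an invariant algebraic volume form.
\item If $\pi'$ is of type $\Pi$ and $I_{\pi'_{v_0}}\ne0$, then $I_{\pi'_{v_0}}$ is non-zero on some stabilizing $\phi$.
\end{enumerate}
\end{Thm}

These are proved in Appendices \ref{app:A} and \ref{app:B}.

\section{Relative trace formulas}\label{s:rtf}

Fix a collection. In this section a test function is a product of a function at infinity and of functions at the finite places. We always assume that it is stabilizing at some place $v_0$, which need not satisfy (R). Only polynomials $p\in\cA(F)$ that split at $v_0$ then contribute, and for these no factor of $L$ contains $E$. In products over $v$, the archimedean places are taken together.

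\subsection{The linear side}

Let $I(\phi)$ be the value at $s=0$ of
\begin{equation}\label{eq:I}
\int_{[H']}\sum_{\gamma\in(X'\times\Omega)(F)}\phi(h^{-1}\gamma)\,\omega(h)\,|\det h_1|^s\,dh.
\end{equation}

\begin{Prop}\label{prop:lin}
The integral \eqref{eq:I} converges for all $s$, and
\[
I(\phi)=\sum_{p\in\cA(F)}L(0,\eta_L)\prod_v\Orb(\phi_v,p),
\]
where the sum converges absolutely.
\end{Prop}

\begin{proof}
Only cyclic $\gamma$ occur. The cyclic pairs form the affine open set where
\[
\Delta=\mathrm{disc}(p)\,p(1)\,p(-1)\det(u,uA,\dots,uA^{n-1})
\]
is non-zero, and $|\Delta(h^{-1}\gamma_p)|_\A=|\det h_1|$. If this is at least $1$, then
\[
\prod_v\max(1,|\Delta|_v^{-1})\le\prod_v\max(1,|\Delta|_v).
\]
The height of $h^{-1}\gamma_p$ as a cyclic pair is therefore at most a power of its height in $X'\times\Omega$. The same follows for the heights of $h$ and $p$. As $\phi$ decreases rapidly, the part $|\det h_1|\ge1$ of the integral and the sum converge absolutely for every $s$.

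On the part $|\det h_1|\le1$, apply Poisson summation in $u$ and argue in the same way with the Fourier transform of $\phi$. Thus \eqref{eq:I} is an absolutely convergent sum over $p$ of entire functions. For $\mathrm{Re}(s)>1$ the term of $p$ unfolds to the product of the local integrals.
\end{proof}

\subsection{The unitary side}

If the collection is coherent, put
\[
J(f)=\int_{[G]}\sum_{\gamma\in X^2(F)}f(g^{-1}\gamma)\,dg.
\]
If it is not, put $J=J_\Pi=0$.

\begin{Prop}\label{prop:uni}
The integral converges absolutely, and
\[
J(f)=\sum_{p\in\cA(F)}L(0,\eta_L)\prod_v\SO(f_v,p).
\]
\end{Prop}

\begin{proof}
Let $\gamma$ be a contributing pair. A right ideal of $B$ stable under $\gamma$ is generated by an idempotent of $E\otimes L$. These idempotents are self-adjoint, so no such non-zero ideal is isotropic. Hence $\gamma$ does not lie in the Lie algebra of a proper parabolic subgroup. Let $g$ be in a Siegel set, and let $\alpha$ be the simple root that is largest on $g$. Then $\gamma$ has a non-zero component in a negative root space involving $\alpha$, so the norm of $g^{-1}\gamma$ is at least a constant times $\alpha(g)$. It follows that $\sum_\gamma|f(g^{-1}\gamma)|$ decreases rapidly.

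By Lemma \ref{lem:orbits}, the term of $p$ on the right vanishes unless the collection is coherent and there is a rational pair above $p$. Fix such a pair. The rational orbits above $p$ are parametrized by the kernel of $H^1(F,T_p)\to H^1(F,G)$. By the Hasse principle for $G$, membership of this kernel is a local condition. For $a\in H^1(F_v,T_p)$ let $O_v(a)$ be the corresponding orbital integral of $f_v$, or zero if $a$ is not in the local kernel. Class field theory gives an exact sequence
\[
0\to H^1(F,T_p)\to\bigoplus_vH^1(F_v,T_p)\to(\mathbb Z/2)^r\to0.
\]
So the contribution of $p$ to $J(f)$ is
\[
2^{-r}\vol([T_p])\sum_\kappa\prod_v\sum_{a\in H^1(F_v,T_p)}\kappa(a)O_v(a),
\]
where $\kappa$ runs over the characters of $(\mathbb Z/2)^r$. Since $p$ splits at $v_0$, the group $H^1(F_{v_0},T_p)$ maps onto $(\mathbb Z/2)^r$. It maps trivially to $H^1(F_{v_0},G)$, as in the proof of Lemma \ref{lem:orbits}, so $O_{v_0}$ is constant. Only $\kappa=1$ survives, and \eqref{eq:vol} completes the proof.
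\end{proof}

Suppose that the theta series in the first variable are cuspidal. They then decrease rapidly, and their spectral expansions converge absolutely in the space of rapidly decreasing functions. This gives absolutely convergent expansions
\begin{equation}\label{eq:spec}
J(f)=\sum_\pi J_\pi(f),\qquad I(\phi)=\sum_{\pi'}I_{\pi'}(\phi).
\end{equation}

\subsection{Multipliers and transfer}

The next result is an analogue of one proved for the Jacquet--Rallis transfer in \cite{BLZZ}. Our main argument is modelled on the global proofs of fundamental lemmas for Hecke algebras, such as \cite{Hal}.

\begin{Prop}\label{prop:mult}
For each $v\mid\infty$, fix an algebra and transfers $f_v$, $\phi_v$ with compact regular support. If $\mu$ is universal, then $\mu\star f_\infty$ and $\mu\star\phi_\infty$ are transfers.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:orbits}, realizability at infinity is a condition only at the real places that split in $E$ and have $d<0$. There it says that $1-a^2$ has the same sign for all real roots $a$ of $p$. One sign corresponds to $M_{2n}(\R)$ and the other to $M_n(\mathbb H)$.

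\emph{Step 1: realizable polynomials.} Choose $v_1\in\tT$, and a finite $v_0$ inert in $E$ and unramified in $E'$. By \cite[Appendix A]{LXZb}, a matrix coefficient of an $H'$-distinguished supercuspidal representation yields a function on $X'(F_{v_1})$ with a non-zero regular orbital integral. We use it as the first component of a pair of transfers $f_{v_1}$, $\phi_{v_1}$.

Consider the polynomials $p^\circ\in\cA(F)$ that are realizable over $F$, split at $v_0$, and satisfy $\Orb(\phi_{v_1},p^\circ)\neq0$. We claim that they are dense in the realizable part of $\cA(F_\infty)$. Choose an \'etale algebra $L$ with the required completions at infinity, $v_0$ and $v_1$. Define $t\in L$ by
\[
\frac{t+1}{t-1}=\delta\,\Nm_{F'\otimes L/L}(z)\,\Nm_{E_0\otimes L/L}(z'),
\]
where $\delta\in F^\times$ has the required signs at the real places described above. At the other places in question $F'$ or $E_0$ splits. So weak approximation on $z$ and $z'$ lets $t$ approach the given local values. Both norms are norms from $E\otimes F'\otimes L$ to $E\otimes L$. Hence $Q_{p^\circ}\otimes E\simeq(d,\delta)\otimes E\otimes L$, and the claim follows from Lemma \ref{lem:orbits}.

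Fix such a $p^\circ$. Complete the archimedean algebras to a collection, using the finite localizations of an algebra that $p^\circ$ comes from. Choose a large finite set $S$, and take basic functions outside $S$. At the finite places of $S\setminus\{v_1\}$, take transfers with regular support and non-zero orbital integral at $p^\circ$, stabilizing at $v_0$. By Propositions \ref{prop:lin} and \ref{prop:uni}, $J(f)=I(\phi)$. This remains true after applying any spherical Hecke operator at $\tT\setminus S$.

The expansions \eqref{eq:spec} hold because of the place $v_1$. By linear independence of unitary Hecke characters, they agree for each system of eigenvalues at $\tT\setminus S$. The contributing systems are self-dual \cite{JR}. By Corollary \ref{cor:type}, $\mu$ acts by a single scalar on all representations with a given system. Therefore $J(\mu\star f)=I(\mu\star\phi)$.

Now multiply $f_{v_0}$ and $\phi_{v_0}$ by the characteristic functions of shrinking neighbourhoods of $p^\circ$. The last identity holds for each of these choices. The geometric expansions converge absolutely, so in the limit only the terms of $p^\circ$ remain. Cancelling the finite factors gives $\SO(\mu\star f_\infty,p^\circ)=\Orb(\mu\star\phi_\infty,p^\circ)$. By continuity, the same holds on the whole realizable set.

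\emph{Step 2: the other polynomials.} Suppose that $p$ is not realizable at a real place $v$. We must show that $\Orb(\mu\star\phi_\infty,p)=0$. There is a sign $\epsilon$ such that $\Orb(\phi_v,\cdot)$ vanishes at every polynomial having a real root $a$ with $\sgn(1-a^2)=\epsilon$, and $p_v$ has such a root. As $v$ splits in $E$, only the restriction of $\phi_v$ to $u=0$ matters.

Let $P=MN$ be a parabolic subgroup of $G'(F_v)$ whose Levi factor $M=\GL_2\times\GL_{2n-2}$ contains the base point of $X'$, with trace zero in each block. Let $X'_M=X'_1\times X'_{n-1}$ be its $M$-orbit. Integration over $N$-orbits is an equivariant map from the Schwartz space of $X'$ to the normalized induction of the Schwartz space of $X'_M$. Averaging against $\omega$ over a maximal compact subgroup of $H'(F_v)$ gives the constant term $\phi_P$. By the Iwasawa decomposition, the orbital integrals of $\phi$ and $\phi_P$ at a regular point of $X'_M$ agree up to a non-zero Jacobian. Multipliers are compatible with normalized induction, so $(\mu\star\phi)_P=\mu\star\phi_P$.

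Let $\tau$ be transposition on $X'_1$. It is the composite of $x\mapsto-x$ and conjugation by $\sm01{-1}0$, so it commutes with $\mu\star$. At $\sm abc{-a}$ it multiplies $\omega$-twisted orbital integrals by $\sgn(bc)=\sgn(1-a^2)$. Thus $\phi_{v,P}+\epsilon\tau\phi_{v,P}$ has compact regular support and vanishing orbital integrals. It is therefore killed by every $(H'\cap M,\omega)$-equivariant distribution. Hence all orbital integrals of $(1+\epsilon\tau)(\mu\star\phi_\infty)_P$ vanish. At a point above $p$ with $\sgn(1-a^2)=\epsilon$, this is the required assertion.
\end{proof}

\subsection{Comparison of relative characters}

\begin{Thm}\label{thm:compare}
Let $S$ be a finite set of places outside which the collection is standard, $\pi_0$ is unramified and Theorem \ref{thm:FL} applies. Let $f$ and $\phi$ be factorizable and basic outside $S$. Suppose that for each $v\in S$ the functions $f_v$ and $\phi_v$ are transfers with compact regular support, and that both are stabilizing at some $v_0\in S$. Then
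\[
J_\Pi(f)=I_\Pi(\phi).
\]
\end{Thm}

\begin{proof}
Take $\mu$ from Proposition \ref{prop:iso}, for $G'$ alone if the collection is incoherent. By Proposition \ref{prop:mult}, $\mu\star f$ and $\mu\star\phi$ are finite sums of pairs of transfers, all stabilizing at $v_0$. Hence $J(\mu\star f)=I(\mu\star\phi)$. By \eqref{eq:spec}, the two sides are $J_\Pi(f)$ and $I_\Pi(\phi)$.
\end{proof}

\section{Proof of the global results}\label{s:proofs}

\subsection{From periods to $L$-values}

Assume assertion (2) of Theorem \ref{thm:main}. Choose a factorizable $f_1$ with $\Theta_{f_1,\pi}\ne0$, and put $f=f_1\otimes\overline{f_1}$. Then $J_\Pi(f)>0$. Choose $S\supset\Sigma\cup\{v_0\}$ as in Theorem \ref{thm:compare}, with $f$ basic outside $S$.

We first check that the algebra at $v_0$ is standard. The stable character attached to $\Pi_{v_0}$ is induced from a Borel subgroup, so its transfer to a non-quasi-split group is zero. By (B2), $G(F_{v_0})$ is quasi-split. The packet of $\Pi_{v_0}$ consists of one irreducible principal series, and $\eta_{E'/E}$ is trivial at $v_0$. So all representations of type $\Pi$ have this component. With $f^{v_0}$ fixed, $J_\Pi$ is therefore a distribution of the form in Theorem \ref{thm:unram}(1). We may thus replace $f_{v_0}$ by a stabilizing function and keep $J_\Pi(f)\neq0$.

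Apply Theorem \ref{thm:regular} at the other places of $S$, one at a time. This arranges that every $f_v$ with $v\in S$ has compact regular support. Lemma \ref{lem:transfer} gives transfers $\phi_v$ supported above realizable polynomials, with $\phi_{v_0}$ stabilizing. By Theorem \ref{thm:compare}, $I_{\pi'}(\phi)\ne0$ for some $\pi'=\pi_0\otimes\chi$. By Proposition \ref{prop:factor}, $L(\frac12,\BC_{F'}(\pi'))\ne0$ and $I_{\pi'_v}(\phi_v)\ne0$ for all $v\in S$. This is assertion (1).

\subsection{From $L$-values to periods}

Assume assertion (1). We first separate $\pi'$ from its twists. Let $\chi$ be a quadratic character with $\pi'\otimes\chi\not\simeq\pi'$. Then $\pi'_v\otimes\chi_v\not\simeq\pi'_v$ for infinitely many $v$ inert in $E$. Otherwise strong multiplicity one would give
\[
\pi'\boxplus(\pi'\otimes\chi\eta)\simeq(\pi'\otimes\chi)\boxplus(\pi'\otimes\eta),
\]
which is impossible because $\pi'\not\simeq\pi'\otimes\eta$. So we can choose a finite set $S_1\not\ni v_0$ of inert places, unramified in $E'$ and $\pi_0$, that separates $\pi'$ from the other representations of type $\Pi$.

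Let $S$ consist of $v_0$, the places in $S_1$, the places where $\pi_0$ ramifies, and the places where Theorem \ref{thm:FL} does not apply. Every place of $S\setminus\Sigma$ splits in $F'$ or in $E_0$, so all polynomials are realizable there. Let $\phi$ be basic outside $S$, and choose $\phi_v$ with $I_{\pi'_v}(\phi_v)\ne0$ for each $v\in S$. For $v\in\Sigma$ take it as in Definition \ref{def:rel}. At $v_0$ take it stabilizing, by Theorem \ref{thm:unram}(2). At $S_1$ take it so that it kills the other representations of type $\Pi$. By Proposition \ref{prop:factor}, $I_\Pi(\phi)=I_{\pi'}(\phi)\ne0$.

Apply Theorem \ref{thm:regular} to $I_\Pi$ at the places of $S\setminus(\Sigma\cup\{v_0\})$. We may then assume that every $\phi_v$ with $v\in S$ has compact support above realizable polynomials. By a partition of unity on $\cA(F_v)$, we may assume that these polynomials all come from one algebra. Together with the standard algebras outside $S$, this defines a collection.

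Choose transfers $f_v$ by Lemma \ref{lem:transfer}, with $f_{v_0}$ stabilizing. Theorem \ref{thm:compare} gives $J_\Pi(f)\ne0$. So the collection is coherent, and some $\pi$ of type $\Pi$ is distinguished by some $H=G_y$.

It may happen that $E'\ne E$ and $\BC_E(\pi)=\Pi\otimes\eta_{E'/E}$. In that case twist $\pi$ by the character $g\mapsto\eta_{E'/E}(z)$, where $\mathrm{Nrd}(g)=z/\bar z$. For $g\in H(\A)$, Hilbert's Theorem 90 for $E'/E_0$ allows us to take $z$ to be a norm from $E'$. So the twist is still $H$-distinguished, and its base change is $\Pi$. This proves Theorem \ref{thm:main}.\qed

\subsection{Proof of Theorem \ref{thm:counter}}

Let $F_1/\Q$ be totally real and cyclic of degree $n$. Let $l$ be a prime that splits completely in $F_1$, and fix $\mathfrak l\mid l$. Let $F'$ be an imaginary quadratic field in which $l$ is inert, and put $F_1'=F_1F'$. Choose a totally definite quaternion algebra $D$ over $F_1$ that contains $F_1'$ and is ramified at $\mathfrak l$ but at no other place above $l$.

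Fix a maximal order $\cO_D\supset\cO_{F_1'}$ and a prime $\mathfrak q\nmid l$. Let $U_m$ be generated by $D_\infty^\times$, $D_{\mathfrak l}^\times$ and the adelic units of $\cO_{F_1'}+\mathfrak q^m\cO_D$. On the finite set $D^\times\A_{F_1}^\times\backslash D_\A^\times/U_m$, the period over $\A_{F_1'}^\times$ is a non-zero measure whose support has cardinality bounded independently of $m$. The reduced norm has a bounded number of fibres on this set. They have equal volume, so their cardinalities tend to infinity with $m$. For large $m$, the measure is therefore not a combination of characters. Thus some infinite-dimensional automorphic representation with a $U_m$-fixed vector has a non-zero toric period.

Let $\tau$ be its Jacquet--Langlands transfer to $\mathrm{PGL}_2$. By \cite{Wal}, $L(\frac12,\BC_{F_1'}(\tau))\ne0$. The component $\tau_{\mathfrak l}$ is the Steinberg representation $\mathrm{St}$, and the other components above $l$ are unramified. Hence the Galois conjugates of $\tau$ are distinct, and its automorphic induction $\pi_0$ to $\Q$ is cuspidal \cite{AC}. The function $L^S(s,\pi_0,\wedge^2)$ is $\zeta^S_{F_1}(s)$ times Rankin--Selberg and Asai $L$-functions, which do not vanish at $s=1$. So $\pi_0$ is of symplectic type, and $L(\frac12,\BC_{F'}(\pi_0))\ne0$. Choose a quadratic field $E$ in which $l$ splits and for which $\BC_E(\pi_0)$ is cuspidal. The second requirement excludes only finitely many fields.

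Suppose that assertion (2) holds. We have
\[
\pi_{0,l}=\mathrm{St}\times\chi_1\times\chi_1^{-1}\times\dots\times\chi_{n-1}\times\chi_{n-1}^{-1}.
\]
As $n\ge2$, the character of this representation transfers to zero on every non-split inner form. By (B2), $G(\Q_l)=\GL_{2n}(\Q_l)$ and $\pi_l=\pi_{0,l}$, while $H(\Q_l)=\GL_n(F'_l)$. A standard module is distinguished by this subgroup only if its square-integrable factors can be arranged into dual pairs and distinguished factors \cite{Suz}. So $\mathrm{St}$ would have a non-zero $F_l'^\times$-invariant form. It has none, because $F_l'^\times$ acts transitively on $\mathbb P^1(\Q_l)$ through a compact quotient. This is a contradiction.\qed

\appendix

\section{Relative characters and the regular set}\label{app:A}

We prove Theorem \ref{thm:regular}. The method is descent followed by a homogeneity argument, as in \cite{JR,AG}. The additional point is to treat the vector $u$.

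We identify varieties with their $k$-points. In the unitary case $X$ is a finite union of open $G$-orbits. By Frobenius descent we may fix $y$ and work with a distribution on $X$ invariant under $H=G_y$. We then put $\Omega=0$ and $\omega=1$. In the linear case we drop the primes and put $d=1$ and $y=\diag(1_n,-1_n)$. Suppose that $D\ne0$ is a distribution of finite type on $X\times\Omega$ that vanishes over the regular set.

\subsection{Descent}

Let $Z\subset X$ be the closure of the projection of its support. Call $x$ semisimple if $xy$ is. By the Jordan decomposition of $xy$ and the Jacobson--Morozov theorem, the closure of each $H$-orbit contains its semisimple part. Choose a semisimple $x_0\in Z$ for which the centralizer $\fg_0$ of $x_0y$ in $\fg$ has minimal dimension.

Conjugation by $y$ gives a decomposition $\fg_0=\fh_0\oplus\fp_0$. Let $H_0$ be the stabilizer of $x_0$ in $H$. Write $\fp_0=\fz\oplus\fp$, with $\fz$ central in $\fg_0$ and $\fp\subset[\fg_0,\fg_0]$. Let $\cN$ be the nilpotent cone of $\fp$.

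Over $\bar k$, the pair $(\fg_0,\fh_0)$ is a product indexed by the eigenvalues of $t$. An eigenvalue other than $\pm1$ gives $(\mathfrak{gl}_m\times\mathfrak{gl}_m,\mathfrak{gl}_m)$. An eigenvalue $\pm1$ gives $(\mathfrak{gl}_{2m},\mathfrak{gl}_m\times\mathfrak{gl}_m)$. The two blocks have equal size because $x_0=\pm y$ on these eigenspaces and $\tr x_0=\tr y=0$. In the linear case this description holds over $k$, up to restriction of scalars. Since $x_0$ is not regular, $\fp\ne0$.

Let $U$ be the set of $z\in\fp_0$ with sufficiently small eigenvalues, and put $\sigma(z)=e^zx_0e^{-z}$. A covector at $\sigma(z)$ conormal to the $H$-orbit is an element $\zeta\in\fg$ that anticommutes with $\sigma(z)$ and $y$. It commutes with $\sigma(z)y=e^{2z}x_0y$, hence with $x_0y$ and $z$. So $\zeta\in\fp_0$, and its pull-back by $\sigma$ is $\zeta$ itself. Thus $H\times U\to X$ is a submersion, and $D$ restricts to a non-zero $(H_0,\omega)$-equivariant distribution on $U\times\Omega$. By minimality, the restriction is supported on $(\fz+\cN)\times\Omega$.

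Integrate it against a suitable function on $\fz$. We obtain a non-zero element $D'$ of the space $\cT$ of $(H_0,\omega)$-equivariant distributions on $\fp\times\Omega$ supported on $\cN\times\Omega$. Choose $\Phi\in C_c^\infty(\Omega)$ such that $D'_\Phi=D'(\cdot\otimes\Phi)\ne0$. We claim that
\begin{equation}\label{eq:WF}
\text{the wave front set of $D'_\Phi$ at $0$ is contained in $\cN$.}
\end{equation}

For archimedean $k$, a covector in the wave front set of $D$ is conormal to the $H$-orbit. Its $X$-component is nilpotent, by elliptic regularity. After integration against $\Phi$, only covectors with zero $\Omega$-component matter, and their restrictions to the slice were computed above.

For non-archimedean $k$, the distribution $D(\cdot\otimes\Phi)$ has nilpotent wave front set by \cite[Theorem A]{AGS}. It is invariant under an open subgroup of $H$. So the same computation applies, using the functorial properties of wave front sets recalled in \cite{Aiz}. This proves \eqref{eq:WF}.

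At a regular point every conormal covector is semisimple. So the argument also shows that, in the unitary case, a distribution of finite type is a smooth function on the regular set.

\subsection{Gradings}

\begin{Lem}\label{lem:grading}
The group $H_0$ has finitely many orbits on $\cN\times\Omega$. For each $(e,u)\in\cN\times\Omega$ there is a $k$-rational cocharacter $\delta$ of $H_0$ such that:
\begin{enumerate}
\item $e$ has weight $2$ and $u$ has weight $0$;
\item the centralizer $\fg_0^e$ has non-negative weights;
\item $\fh_0^eu$ contains every vector of positive weight in $\Omega$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $\Omega=0$, use a normal $\mathfrak{sl}_2$-triple. Finiteness is well known in that case. In the linear case we treat each factor separately, adapting the normal form of \cite{AH}. We are given a nilpotent operator $e$ and a vector $u$ in a space $V$. For a factor of the second type, $V$ is $\mathbb Z/2$-graded, $e$ is odd and $u$ is even. For a factor of the first type, ignore the parities in what follows.

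Choose a graded decomposition $V=\bigoplus V_i$ into Jordan blocks for which $u=\sum u_i$ has as few non-zero terms as possible. If $u_i\ne0$, index a Jordan basis of $V_i$ by an interval of integers $[-a_i,b_i)$, with $u_i$ in position $0$ and $e$ raising the index.

If $u_i,u_j\ne0$, $b_j\le b_i$ and $a_j\ge a_i$, there is an even $e$-linear map $V_i\to V_j$ sending $u_i$ to $u_j$. For $i\ne j$, replacing $V_i$ by its graph would contradict minimality. So the intervals are strictly nested. This normal form also shows that there are finitely many orbits.

Refine this chain of intervals, starting from $[0,0)$, to a chain with one interval of each length. Between two given intervals, extend first to the left and then to the right. After the last one, extend only to the left. Index each remaining block by the interval of its length, and let $\delta$ act in position $m$ with weight $2m$.

Then (1) is clear. A non-zero $e$-linear map $V_i\to V_j$ raises positions by at least $\max(a_i-a_j,b_j-b_i)\ge0$, which gives (2). If $b_j>0$, there is an $i$ with $u_i\ne0$, $b_j\le b_i$ and $a_j\ge a_i$. So every basis vector of $V_j$ in a non-negative position is the image of $u$ under an $e$-linear map. Taking even parts gives (3).
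\end{proof}

\begin{Lem}\label{lem:ineq}
The weights $j$ of $\delta$ on $\fp/[\fh_0,e]$ are non-positive, and the sum $\kappa_0$ of the numbers $2-j$ exceeds $\dim\fp$.
\end{Lem}

\begin{proof}
Let $p_j$ and $h_j$ be the dimensions of the weight spaces of $\fp$ and $\fh_0$. They are even functions of $j$. By (2) and duality, $\mathrm{ad}(e):\fh_{0,j-2}\to\fp_j$ is injective for $j\le1$ and surjective for $j\ge1$. This gives the first assertion, and
\[
\kappa_0=\sum_{j\le0}(2-j)(p_j-h_{j-2})=\dim\fp+p_0+h_1+\sum_{j>0}j(p_j-h_j).
\]
We examine one geometric factor with $\fp\ne0$. For the first type, $p_j=h_j$ when $j\ne0$, and $p_0>0$.

For the second type, let $s_i$ be the even dimension minus the odd dimension of the weight $i$ subspace of the standard representation. Then $\sum s_i=0$ and $h_j-p_j=\sum_is_is_{i+j}$. Hence
\[
\sum_{j>0}j(p_j-h_j)=-\sum_m\Big(\sum_{i\le m}s_i\Big)\Big(\sum_{i>m}s_i\Big)=\sum_m\Big(\sum_{i\le m}s_i\Big)^2.
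\]
This is positive unless every $s_i$ is zero, and in that case $p_0>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:regular}}

Filter $\cT$ by supports and, if $k$ is archimedean, by the order of transversal derivatives. The graded pieces are finite-dimensional. They are stable under the dilations $z\mapsto\tau^2z$, where we take $\tau>0$ if $k$ is archimedean. So dilations act locally finitely on $\cT$.

Fix an orbit, a point $(e,u)$ on it, and $\delta$ as in Lemma \ref{lem:grading}. Put $\Omega_1=\fh_0^eu$. The composite of the dilation with $\delta(\tau)^{-1}$ fixes $(e,u)$. The normal space to the orbit is an extension of $\fp/[\fh_0,e]$ by $\Omega/\Omega_1$. The composite acts on it with non-negative weights, whose sum is $\kappa_0-\tr(\delta|\Omega/\Omega_1)$.

The character $\omega$ has finite order, and $\delta(\tau)$ scales Haar measure on $\Omega$ by $|\tau|^{\tr(\delta|\Omega)}$. View distributions as generalized functions. On the graded pieces belonging to this orbit, the eigenvalues of $D'(z,u)\mapsto D'(\tau^2z,u)$ then have absolute value $|\tau|^{-\kappa}$, where
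\begin{equation}\label{eq:kappa}
\kappa\ge\kappa_0-\tr(\delta|\Omega/\Omega_1)+\tr(\delta|\Omega)=\kappa_0+\tr(\delta|\Omega_1)>\dim\fp.
\end{equation}
The last inequality uses Lemma \ref{lem:ineq} and the non-negativity of the weights on $\Omega_1$.

Being finite under dilations, $D'_\Phi$ is tempered. Take Fourier transforms with respect to the non-degenerate quadratic form $\beta(z)=\mathrm{Trd}(z^2)$. Let $\xi\in C_c^\infty(\fp\setminus\cN)$. By \eqref{eq:WF}, the value of $D'_\Phi$ on $z\mapsto\widehat\xi(\tau^2z)$ decreases rapidly as $|\tau|\to\infty$. It is also a finite function of $\tau$, so it is zero. Thus $D'_\Phi$ and its Fourier transform are both supported on $\cN$, on which $\beta$ vanishes.

Now use the Weil representation attached to $\beta$. If $k$ is non-archimedean, $D'_\Phi$ is fixed by both unipotent subgroups, so it is homogeneous with $\kappa=\dim\fp$. This contradicts \eqref{eq:kappa}.

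If $k$ is archimedean, $D'_\Phi$ is killed by a power of $\mathrm{Re}\,\beta$ and by a power of the associated Laplacian. It therefore generates a finite-dimensional $\mathfrak{sl}_2$-module. The degrees of homogeneity in this module are symmetric about $\kappa=\dim\fp$. Both operators preserve $\cT$, so this again contradicts \eqref{eq:kappa}.\qed

\section{Relative characters at a regular unramified place}\label{app:B}

We prove Theorem \ref{thm:unram} by computing the characters far out along a split torus. Let $k=F_{v_0}$, with $d$ a unit. We first treat both cases together, putting $d=1$ and dropping primes in the linear case. The representation $\pi$ is an irreducible principal series. It is induced from a unitary unramified character with trivial stabilizer in the Weyl group.

\subsection{Asymptotics}

Let $M$ be the diagonal torus. Let $P=MN$ be the Borel subgroup for the ordered basis $e_1,\dots,e_n,e_{2n},\dots,e_{n+1}$, and let $\bar P=M\bar N$ be its opposite. For $c\in(k^\times)^n$, viewed as a diagonal matrix, put
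\[
x(c)=\begin{pmatrix}0&dc^{-1}\\c&0\end{pmatrix}\in X.
\]
These points meet every open $\bar P$-orbit. The torus $M$ acts on $c$ transitively in the linear case, and through norms in the unitary case. Call $c$ \emph{dominant} if $\val c_1\ge\dots\ge\val c_n\ge0$, and \emph{deep} if all these inequalities hold with a large margin.

Let $K$ be a sufficiently small principal congruence subgroup. For a compact group $C$, write $e_C$ for its probability measure. Suppose that the lattices $\fg_i\cap\fg(\cO)$, for the Lie algebras of subgroups $G_1,\dots,G_r$, span $\fg(\cO)$. Hensel's lemma in exponential coordinates then gives
\begin{equation}\label{eq:hensel}
e_K=e_{K\cap G_1}*\dots*e_{K\cap G_r}.
\end{equation}
For $Y\in\mathfrak n(\cO)$, the element $Y+x(c)Yx(c)^{-1}$ centralizes $x(c)$. It is integral if $c$ is dominant, and congruent to $Y$ modulo $\varpi$ if $c$ is deep. So \eqref{eq:hensel} applies to $(G_{x(c)},\bar P)$ for $c$ dominant. It also applies to $(G_{x(c)},M,G_{x(c')})$ for $c^{-1}$ dominant and $c'$ deep.

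For $m\in M$ contracting $N$, let $U_m=\pi(e_K)\pi(m)$ act on $\pi^K$. By \cite[\S4]{Cas}, the part of $\pi^K$ on which these commuting operators are invertible maps isomorphically onto the Jacquet module. Its joint eigenvalues are the characters $\delta_P^{1/2}\chi$, for $\chi$ in a regular Weyl orbit, and they are simple. Let $\xi_\chi\in(\pi^K)^*$ be the corresponding eigenform, given by evaluation at $1$ in $\mathrm{Ind}_P^G\chi$. It is non-zero on the spherical vector. The eigenvectors in $\pi^K$ are the $K$-fixed sections supported on $\bar PK$, in the various models of $\pi$ induced from $\bar P$.

Let $\ell:\pi\to C^\infty(X)$ be equivariant, and write $\ell_x(\varphi)=\ell(\varphi)(x)$. By \eqref{eq:hensel}, $\ell_{m^{-1}x(c)}=\ell_{x(c)}\circ U_m$ on $\pi^K$ for dominant $c$. So for deep $c$,
\begin{equation}\label{eq:asym}
\ell_{x(c)}|_{\pi^K}=\rho(c)\sum_\alpha b_\alpha(\ell)\,\alpha(c)\,\xi_{\chi(\alpha)}.
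\end{equation}
Here $\rho$ is a fixed positive character. The sum is over the unramified characters $\alpha=(\alpha_1,\dots,\alpha_n)$ of $(k^\times)^n$ whose pull-back $\chi(\alpha)$ to $M$ lies in the Weyl orbit. In the unitary case $\chi(\alpha)=\alpha^2$. The scalars $b_\alpha(\ell)$ do not depend on $K$.

\begin{Lem}\label{lem:nonzero}
If $\ell\ne0$, then some $b_\alpha(\ell)\ne0$.
\end{Lem}

\begin{proof}
Realize $\pi$ as $\mathrm{Ind}_{\bar P}^G\chi$, where $w_0\chi=\chi^{-1}$ for the longest Weyl element $w_0$. Then $\ell$ is an equivariant distribution on $X$ for $\bar P$. If every $b_\alpha$ is zero, the forms $\ell_{x(c)}$ with $c$ dominant kill the sections supported on $\bar PK$. The distribution therefore vanishes on the open orbits.

Any other orbit contains a point $x$ that normalizes $M$ and acts on it by an involution $w\ne w_0$ in the Weyl group. The elements $m\,w(m)$ fix $x$. So the orbit can carry an equivariant distribution only if $\chi\cdot w\chi$ is positive, hence trivial. This contradicts regularity.
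\end{proof}

\subsection{The unitary side}

\begin{Lem}\label{lem:FE}
For each $\alpha$ there is a constant $C_\alpha\ne0$ such that $b_{\alpha^{-1}}(\ell)=C_\alpha b_\alpha(\ell)$ for all $\ell$.
\end{Lem}

\begin{proof}
We prove a relation of this form for each of the substitutions
\[
\alpha_n\mapsto\alpha_n^{-1},\qquad(\alpha_i,\alpha_{i+1})\mapsto(-\alpha_{i+1},-\alpha_i).
\]
In the coordinates $(-1)^i\alpha_i$ they generate the signed permutations, so they generate inversion.

Normalize each $\xi_\chi$ to be $1$ on the spherical vector. For a simple root, take the constant term of $\ell$ along the corresponding parabolic subgroup \cite{Lag,KT}, and evaluate it on the spherical vector. The result has the same expansion \eqref{eq:asym}. By regularity, it is a sum of spherical Hecke eigenfunctions $\Psi$ for the Levi subgroup. We are reduced to two calculations in rank one. The second is a case of Hironaka's formula \cite{Hir}.

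For the long root, the variety is $\{x\in\mathfrak{sl}_2(k):x^2=d\}$. The group $\U(1,1)$ acts through a subgroup of index two in $\mathrm{PGL}_2(k)$. As $\alpha_n^2\ne-1$, the function $\Psi$ is a sum of eigenfunctions for $\mathrm{PGL}_2(k)$ with parameters $z=\pm\alpha_n$. On the tree, $j=\val c_n$ is the distance to an apartment or to a vertex. Each eigenfunction thus satisfies
\[
q\Psi(j+1)+\Psi(j-1)=q^{1/2}(z+z^{-1})\Psi(j)\qquad(j\ge0),
\]
where $\Psi(-1)$ stands for $2\Psi(0)-\Psi(1)$ if $d$ is a square and for $\Psi(1)$ otherwise. Since $|z|=1$, neither of the functions $q^{-j/2}z^{\pm j}$ satisfies this boundary condition. So their coefficients are in a fixed non-zero ratio.

For a short root, the variety consists of the non-degenerate Hermitian matrices of size two. Write $\Psi(j_1,j_2)$ for the value at $\diag(\varpi^{j_1},\varpi^{j_2})$, with $j_1\ge j_2$. For $j_1\ge j_2+2$, the sum of $\Psi$ over the maximal sublattices is $q^2\Psi(j_1+2,j_2)+\Psi(j_1,j_2+2)$. Hence
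\[
\Psi(j_1,j_2)=q^{(j_2-j_1)/2}\sum_\alpha b_\alpha\alpha_1^{j_1}\alpha_2^{j_2}.
\]
Extend $\Psi$ to $\mathbb Z^2$ by this formula. A Hermitian plane over the residue field has $q+1$ isotropic lines. So the eigenvalue equations at $j_1-j_2=1$ and $j_1=j_2$ become
\[
\Psi(j,j+1)=\Psi(j+1,j),\qquad\Psi(j,j+2)=(q+1)\Psi(j+1,j+1)-q\Psi(j+2,j).
\]
Put $\tilde b_\alpha=(q\alpha_2-\alpha_1)b_\alpha$. For each value of $\alpha_1\alpha_2$, these equations say that
\[
\sum\tilde b_\alpha=0,\qquad\sum(\alpha_2-\alpha_1)\tilde b_\alpha=0,
\]
where the sums are over $\pm(\alpha_1,\alpha_2)$ and $\pm(\alpha_2,\alpha_1)$. As $\alpha_1\ne\alpha_2$, we obtain $\tilde b_{(\alpha_1,\alpha_2)}+\tilde b_{(-\alpha_2,-\alpha_1)}=0$. The factors $q\alpha_2-\alpha_1$ are non-zero because $\alpha$ is unitary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unram}(1)]
By Appendix \ref{app:A}, $\cJ$ is locally constant on the regular set. The Jacobian in the Weyl integration formula depends only on $p$. So it suffices to find a split $p$ such that the values of $\cJ$ on the orbits above $p$ have non-zero sum.

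Let $c'$ and $c^{-1}$ be deep, and put $\lambda=c'/c$. The invariant of $(x(c'),x(c))$ has roots $(\lambda_i+\lambda_i^{-1})/2$, so it is split. The $2^n$ orbits above it are represented by $(x(\epsilon c'),x(\epsilon c))$, with $\epsilon\in\{1,\varpi\}^n$. By \eqref{eq:hensel},
\begin{equation}\label{eq:avg}
\int_{K\cap M}\cJ(m\,x(c'),x(c))\,dm=\int_K\cJ(g\,x(c'),x(c))\,dg=\sum_i\langle\ell_{i,x(c')},\ell_{i,x(c)}\rangle,
\end{equation}
with probability measures, and with the Hermitian product on $(\pi^K)^*$.

Represent $w_0$ by $\sm01{-1}0$. It conjugates $x(-d/c)$ to $x(c)$, so \eqref{eq:asym} gives
\[
\ell_{x(c)}|_{\pi^K}=\rho(c)^{-1}\sum_\beta b_\beta(\ell)\,\beta(c)^{-1}\,\xi_{\beta^2}\circ w_0^{-1}.
\]
The forms $\xi_\chi\circ w_0^{-1}$ are eigenforms for the adjoints of the $U_m$, with eigenvalues $\delta_P^{1/2}\chi$. Since the eigenvalues are simple, $\langle\xi_{\alpha^2},\xi_{\beta^2}\circ w_0^{-1}\rangle$ is non-zero exactly when $\alpha^2\beta^2=1$.

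Summing \eqref{eq:avg} over $\epsilon$ multiplies the term of $(\alpha,\beta)$ by $\prod_j(1+\alpha_j\beta_j)$. Only the terms with $\beta=\alpha^{-1}$ remain. By Lemma \ref{lem:FE}, the sum is
\[
2^n\rho(\lambda)\sum_\alpha\overline{C_\alpha}\,\langle\xi_{\alpha^2},\xi_{\alpha^{-2}}\circ w_0^{-1}\rangle\Big(\sum_i|b_\alpha(\ell_i)|^2\Big)\alpha(\lambda).
\]
By Lemma \ref{lem:nonzero}, this is a non-trivial combination of distinct characters of $\lambda$. It is therefore non-zero for some deep $\lambda$.
\end{proof}

\subsection{The linear side}

We conjugate so that $H$ is the centralizer of $y=x(1)$. Then $\Omega$ is the dual of the $+1$-eigenspace of $y$. Write $z_1,\dots,z_{2n}$ for the Satake parameters of $\pi=\pi'_{v_0}$. They are unitary, their set is stable under inversion, and their squares are distinct. Hence $z_i\ne\pm1$ and $z_iz_j\ne-1$. Let $\Lambda(\varphi,\Phi)$ be the non-zero equivariant bilinear form in the definition of $I_\pi$.

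\begin{Lem}\label{lem:open}
In every model of $\pi$ induced from $P$, the form $\Lambda$ is non-zero on the sections supported on the open set $PH$.
\end{Lem}

\begin{proof}
Consider a flag outside the open $H$-orbit, and let $u\in\Omega$. The flag has an adapted basis that $y$ permutes up to sign. This decomposes $k^{2n}$ into $y$-stable summands of dimension one or two. We claim that the decomposition can be chosen so that $u$ vanishes on one summand.

If there is a line among the summands, then $y=-1$ on some such line, because $\tr y=0$. Otherwise the summands are indexed by pairs $i<i'$. As the orbit is not open, two of the pairs satisfy $i<j$ and $i'<j'$. There is then a $y$-equivariant isomorphism from the second summand to the first that respects the flag. If $u$ is non-zero on the first summand, replace the second by the graph of a suitable multiple of this map. This proves the claim.

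Multiplication by $\varpi$ on that summand fixes the flag and $u$. On this element, the unitary part of the equivariance character is $\pm z_i$ for a line and $-z_iz_{i'}$ for a plane. Neither equals $1$, while modulus characters are positive. So no such orbit carries an equivariant distribution. By the Bernstein--Zelevinsky criterion, neither does their union.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unram}(2)]
The map from test functions to $\pi$ is dual to a non-zero $\ell:\pi^\vee\to C^\infty(X)$. Apply \eqref{eq:asym} to $\ell$. The forms $\xi_\chi$ now lie in $\pi^K$. Up to scalars, they are the $K$-fixed sections supported on $PK$ in the models induced from $P$.

Choose $\alpha$ with $b_\alpha(\ell)\ne0$, by Lemma \ref{lem:nonzero}. On sections supported on $PH$, the form $\Lambda$ is an integral over $(P\cap H)\backslash H$ against translates of a linear form in $\Phi$. That linear form is non-zero by Lemma \ref{lem:open}. Since $PK=P(K\cap H)$, we have $\Lambda(\xi_{\chi(\alpha)},\Phi)\ne0$ for some $\Phi$ and all small $K$.

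For deep $c$, the value $I_\pi(\one_{Kx(c)}\otimes\Phi)$ is a non-zero multiple of
\[
\sum_\alpha b_\alpha(\ell)\,\Lambda(\xi_{\chi(\alpha)},\Phi)\,\alpha(c).
\]
It is therefore non-zero for some deep $c$. By \eqref{eq:hensel}, $Kx(c)=(K\cap H)(K\cap M)x(c)$, so this set consists of regular points with split invariant. By Lemma \ref{lem:transfer}, a stabilizing function with the same orbital integrals exists and gives the same value.
\end{proof}

\end{document}
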